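# A linear proof of the Shapiro–Vainshtein theorem on real rational functions with real critical values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapiro and Vainshtein showed that real rational functions of degree $n$ with $2n-2$ prescribed real critical values are counted by properly oriented and labeled planar chord diagrams. We give a short, complete and elementary proof. The branches of the inverse function satisfy a linear problem. Liouville's theorem gives uniqueness, and a count of unknowns and equations gives existence. Neither uniformization nor Riemann's existence theorem is used.

## 1. Introduction

### The theorem

Let $R=\mathbb R\cup\{\infty\}$, let $H$ be the open upper half-plane, and put $H^*=H\cup R$. A bar always denotes complex conjugation. Fix $n\ge3$ and a set $W=\{w_1,\dots,w_{2n-2}\}$ of distinct points of $R$, numbered in cyclic order.

An **M-function** is a rational function of degree $n$ with real coefficients for which every point of $W$ is a critical value. Two M-functions are *equivalent* if $f_1=f_2\circ L$ for some Möbius map $L$.

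A function of degree $n$ has $2n-2$ critical points, counted with multiplicity. So an M-function has no other critical values, and over each $w_j$ it has exactly one critical point, of local degree two. Being unique, this point is real. An equivalence $L$ therefore sends at least four real points to real points, and so is real. (In [SV] the source may carry any antiholomorphic involution. It fixes the critical points, so it is ordinary conjugation in a suitable coordinate.)

A **diagram**, called a properly oriented and labeled planar chord diagram in [SV], is a disc with $2n-2$ boundary points, labeled bijectively by $1,\dots,2n-2$ and joined in pairs by disjoint chords. The chords and boundary arcs are directed so that the boundary of each face is a directed cycle along which the labels occur in cyclic order. Two diagrams are *equivalent* if a homeomorphism of discs, possibly reversing orientation, matches their chords, labels and directions. As usual, such a class is a finite object: it is specified by its directed chords and directed boundary arcs, recorded as ordered pairs of labels. We identify the label $j$ with $w_j$.

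**Theorem** ([SV, Theorem 1]). *For $n\ge3$ and every $W$, the number of equivalence classes of M-functions equals the number of equivalence classes of diagrams.*

In the exceptional degrees $1$ and $2$ there is one class of functions. It is represented by $z$ and, after moving the critical values to $0$ and $\infty$, by $z^2$.

### Earlier proofs

Shapiro and Vainshtein, following Vinberg, study the net $f^{-1}(R)$ and apply Carathéodory's theorem on boundary correspondence to its faces. For the converse they sketch the construction of a topological branched covering and pull back the complex structure. The uniformization theorem then makes this covering a rational function. Detailed versions of the method, including the fact that the diagram determines the function, are in Eremenko–Gabrielov [EG1, §§2–3] and Natanzon–Shapiro–Vainshtein [NSV, §3]. This is the simplest earlier proof I know.

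Real coverings can also be encoded by their monodromy [GMR, §2], but that route relies on Riemann's existence theorem. Kazarian, Lando and Natanzon [KLN] compute the numbers by a cut-and-join equation, taking the correspondence with diagrams from [NSV]. Eremenko and Gabrielov [EG2] removed uniformization from the different problem of prescribed critical *points*, using degenerations and the degree of the Wronski map.

### What is new

The new contribution is the proof. It rests on two simplifications.

1. **The net is not needed.** We record only where two branches of $f^{-1}$ are conjugate. An edge count shows that this information is a tree.
2. **Existence and uniqueness become one linear problem.** Given the tree, we solve for the branches as power series and read off $f$ from their symmetric functions.

The tools are inverse branches over a half-plane, Schwarz reflection, Liouville's theorem, Laurent series and the geometric series. We construct no covering surface or complex structure, and we use neither the Riemann mapping theorem nor Carathéodory's theorem. The existence step, which earlier proofs delegate to uniformization, is proved in full in §5. No result from the references is assumed.

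Some of the ideas are classical. Treating prescribed monodromy as a linear boundary problem goes back to Riemann, Hilbert and Plemelj [P]. Splitting an operator into a finite-dimensional part and a small part is E. Schmidt's device [S]. Trees carrying real intervals also occur in Hermite–Padé approximation [GRS].

## 2. Diagrams are arc trees

An *arc* is a closed arc of $R$ with two distinct endpoints. We write $[a,b]$ for the arc running from $a$ to $b$ in the positive direction.

An **arc tree** is a tree on $n$ vertices with an arc $I_e$ assigned to each edge $e$, such that:

- the $2n-2$ endpoints of the arcs are exactly the points of $W$;
- edges with a common vertex have disjoint arcs.

Other arcs may overlap. The *arcs at* a vertex are those of its edges. Arc trees are taken up to isomorphisms preserving the arcs.

**Lemma 1.** *Equivalence classes of diagrams are in bijection with arc trees.*

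*Proof.* Take the dual tree of a diagram, whose vertices are the faces and whose edges are the chords. Assign to a chord $a\to b$ the arc $[a,b]$. Chords and boundary arcs alternate around a face, so its boundary reads
$$a_1\to b_1\to a_2\to b_2\to\dots\to a_k\to b_k\to a_1,$$
with chords $a_i\to b_i$. These labels are in cyclic order exactly when the arcs $[a_i,b_i]$ are disjoint and follow one another in this order around $R$. So we get an arc tree. The boundary arcs of the face correspond to the gaps between the arcs $[a_i,b_i]$, so the arc tree determines the diagram.

Conversely, let an arc tree be given. For each vertex take a copy of the disc $H^*$, with its boundary $R$ positively directed and the arcs at that vertex marked. For each edge $uv$, glue discs $u$ and $v$ along $I_{uv}$ by the identity. Following the tree, we attach the discs one at a time, each along a single boundary arc, so the result is a disc. With the glued arcs as chords, it is a diagram with the given arc tree. ∎

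It remains to show that classes of M-functions also correspond to arc trees.

## 3. The arc tree of a function

Let $f$ be an M-function. The half-plane $H$ is simply connected and contains no critical value. So $f(z)=w$ has $n$ distinct meromorphic solutions $z_v(w)$ on $H$, the *branches* of $f^{-1}$.

Near a point $x\in R$ they behave as follows, with the coordinates $-1/z$ and $-1/w$ used at infinity.

- Each simple root of $f(z)=x$ moves holomorphically with $w$. By continuity, conjugation permutes these roots in the same way for all real $w$ near $x$.
- If $x\in W$, there is also one double root, which is real. In a real local coordinate $\zeta$ there, $f=x\pm\zeta^2$. So the two nearby roots are real and distinct for real $w$ on one side of $x$, and conjugate to each other on the other side.

In particular the branches extend continuously to $H^*$, where they list the roots with multiplicity. For $u\ne v$ put
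$$I_{uv}=\{x\in R:\ \overline{z_u(x)}=z_v(x)\}.$$
Let $T(f)$ be the graph on the $n$ branches in which $uv$ is an edge, carrying the set $I_{uv}$, whenever this set is nonempty. Equivalent functions give the same $T(f)$, because equivalences are real.

**Lemma 2.** *$T(f)$ is an arc tree.*

*Proof.* Adjacent edges carry disjoint sets. Indeed, if $x\in I_{uv}\cap I_{uv'}$ with $v\neq v'$, then $z_v(x)=z_{v'}(x)$ is a multiple root. It is therefore real and also equals $z_u(x)$. But there are no triple roots.

The graph is connected. The compact sets $X_v=z_v(H^*)\cup\overline{z_v(H^*)}$ cover the sphere, which is connected. So it suffices to show that $uv$ is an edge whenever $u\ne v$ and $X_u$ meets $X_v$. If $z_u(w)=z_v(w')$, applying $f$ gives $w=w'$, and the common point is a real double root. If $\overline{z_u(w)}=z_v(w')$, applying $f$ gives $\bar w=w'$, so $w=w'\in R$. In both cases $w\in I_{uv}$.

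No $I_{uv}$ is all of $R$, since then $\{u,v\}$ would be a connected component, whereas $n\ge3$. By the local description, each nonempty $I_{uv}$ is thus a union of disjoint arcs with endpoints in $W$, and each point of $W$ is an endpoint exactly once. Hence there are $n-1$ arcs in all. A connected graph on $n$ vertices has at least $n-1$ edges. So $T(f)$ is a tree with one arc on each edge. ∎

For $x\in R$ the conjugate of a root of $f(z)=x$ is again a root. The branches therefore satisfy
$$
\overline{z_u(x)}=
\begin{cases}
z_v(x)&\text{if } x\in I_{uv},\\
z_u(x)&\text{if $x$ lies in no arc at $u$.}
\end{cases}
\tag{1}
$$
For a fixed tree, these conditions are linear over $\mathbb R$.

## 4. The linear problem and uniqueness

Fix an arc tree $T$ and a vertex $r$. The arcs at any one vertex are disjoint, so they leave an open interval of $R$ uncovered. After a Möbius change of $w$ preserving $H$, we may assume that $\infty$ lies neither in $W$ nor in an arc at $r$.

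A **solution of slope $\lambda\in\mathbb R$** is a family of functions $z_v$, indexed by the vertices of $T$, such that:

- each $z_v$ is holomorphic on $H$ and continuous on $H\cup\mathbb R$;
- (1) holds for all $x\in\mathbb R$;
- $z_r(w)-\lambda w$ is bounded, and so is $z_v(w)$ for each $v\ne r$.

**Lemma 3.**

(a) *In a solution of slope $0$, all the $z_v$ equal the same real constant.*

(b) *A solution of slope $1$ consists of the branches of $f^{-1}$ for an M-function $f$ with $T(f)=T$.*

*Proof.* By (1), conjugation permutes the numbers $z_v(x)$ for each real $x$. Their elementary symmetric functions are thus real on $\mathbb R$, and extend by reflection to entire functions of $w$. These are $O(1+|\lambda w|)$, because $z_r$ occurs at most once in each product. By Liouville's theorem,
$$\prod_v\bigl(z-z_v(w)\bigr)=p(z)-w\,q(z),\tag{2}$$
where $p,q$ are real polynomials, $p$ is monic of degree $n$, and $\deg q<n$. If $\lambda=0$, then $q=0$.

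Suppose that $p$ and $q$ have a common zero $a$. By (2), some $z_u$ is identically $a$, and $a$ is real by the second line of (1). For each neighbor $v$ of $u$, the function $z_v$ equals $a$ on an interval. By reflection and the identity theorem, $z_v\equiv a$. Continuing along the tree, all the $z_v$ equal $a$. This proves (a), since for $q=0$ any zero of $p$ will do.

If $\lambda=1$, then $z_r$ is not constant, so $p$ and $q$ have no common zero. Thus $f=p/q$ is real of degree $n$, and by (2) the $z_v(w)$ are the roots of $f(z)=w$, with multiplicity.

Let $x$ be an endpoint of $I_{uv}$. The function $z_u$ is real just outside this arc, hence also at $x$. So $z_u(x)=z_v(x)$ by (1), and $x$ is a critical value. Therefore $f$ is an M-function. For real $x\notin W$ the roots are distinct, so (1) lists all the conjugate pairs. Hence $T(f)=T$. ∎

**Lemma 4.** *Any two M-functions with arc tree $T$ are equivalent.*

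*Proof.* Let $T(f)=T$. The point $z_r(\infty)$ is a pole of $f$. It is real by (1), and simple because $\infty\notin W$. After a real Möbius change of $z$, we have $z_r(\infty)=\infty$ and $f(z)=z+O(1)$ at infinity. No other branch takes the value $\infty$ on the compact set $H^*$, and $z_r$ takes it only at $\infty$. So the branches form a solution of slope $1$.

By Lemma 3(a), two solutions of slope $1$ differ by a real constant. The corresponding functions differ by a translation of $z$. ∎

## 5. Existence

**Lemma 5.** *There is a solution of slope $1$.*

*Proof.* **Step 1: one power series for each edge.** For each edge $e$, choose a real Möbius map $M_e$ taking $[-2,2]$ onto $I_e$, and put
$$J_e(t)=M_e(t+1/t).$$
This Joukowski map commutes with conjugation. It sends the unit circle onto $I_e$, and the open unit disc conformally onto the complement of $I_e$ in the sphere. Let $t_e(w)$ be the inverse of the latter map. On $I_e$ give $t_e$ its limiting values from $H$. Then $t_e$ is continuous on $H^*$, real on $R\setminus I_e$, and of modulus $1$ on $I_e$.

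Our unknown is a vector $c=(\lambda,(c_{e,k})_{e,\,k\ge0})$ in the real Banach space $\ell^1$, with norm $\|c\|=|\lambda|+\sum|c_{e,k}|$. Choose signs $\varepsilon_v=\pm1$, opposite at adjacent vertices, with $\varepsilon_r=1$. Put
$$
g_e(w)=\sum_{k\ge0}c_{e,k}\,t_e(w)^k,\qquad
z_v(w)=\delta_{vr}\,\lambda w+\varepsilon_v\sum_{e\ni v}g_e(w).
\tag{3}
$$
Each $g_e$ is holomorphic off $I_e$, continuous on $H^*$, real on $R\setminus I_e$, and bounded by $\|c\|$. So the $z_v$ meet every requirement for a solution of slope $\lambda$, except possibly the first line of (1).

**Step 2: the equations.** For an edge $e=uv$ let
$$h_e(w)=(\delta_{ur}+\delta_{vr})\,\lambda w+\sum_{e'}g_{e'}(w),$$
where $e'$ runs over the other edges at $u$ or $v$. For $x\in I_e\cap\mathbb R$ every term of $h_e(x)$ is real, so (3) gives
$$\varepsilon_u\bigl(z_u(x)-\overline{z_v(x)}\bigr)=g_e(x)+\overline{g_e(x)}+h_e(x).\tag{4}$$

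The arcs $I_{e'}$ are disjoint from $I_e$, and $\infty\notin I_e$ if $r\in e$. Hence there are constants $\rho>1$ and $C$, independent of $c$ and $e$, such that $h_e\circ J_e$ is holomorphic and bounded by $C\|c\|$ on the annulus $1/\rho\le|t|\le\rho$. This function commutes with conjugation and is invariant under $t\mapsto1/t$. Its Laurent series can therefore be written
$$h_e(J_e(t))=\sum_{k\ge0}b_{e,k}(c)\,(t^k+t^{-k}).$$
The coefficients $b_{e,k}(c)$ are real and linear in $c$. Cauchy's estimate gives
$$|b_{e,k}(c)|\le C\rho^{-k}\|c\|.\tag{5}$$

For $x\in I_e$ and $t=t_e(x)$ we have $\bar t=1/t$. The right side of (4) is then
$$\sum_{k\ge0}\bigl(c_{e,k}+b_{e,k}(c)\bigr)(t^k+t^{-k}).$$
So (3) is a solution provided that
$$c_{e,k}+b_{e,k}(c)=0\qquad\text{for all $e$ and all $k\ge0$.}\tag{6}$$

**Step 3: more unknowns than equations.** Choose $N$ with $(n-1)C\sum_{k\ge N}\rho^{-k}<1$. Let $Sc$ be the vector whose $(e,k)$-coordinate is $b_{e,k}(c)$ for $k\ge N$, and whose other coordinates are all zero. By (5), $\|S\|<1$. So $1+S$ is invertible on $\ell^1$, with inverse $1-S+S^2-\cdots$.

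The equations (6) with $k\ge N$ say exactly that all coordinates of $(1+S)c$ with $k\ge N$ vanish. The other coordinates of $(1+S)c$ are free: there are $N$ for each edge and one for $\lambda$. So these equations define a space of dimension $N(n-1)+1$. Only $N(n-1)$ homogeneous linear equations remain in (6). Hence (6) has a solution $c\ne0$.

**Step 4: the slope is not zero.** Suppose that $\lambda=0$. By Lemma 3(a), all the $z_v$ equal one constant. Each $g_e$ enters (3) at two vertices with opposite signs, so $\sum_v z_v=0$, and the constant is $0$. Summing the $z_v$ only over the vertices on one side of an edge $e$ now gives $g_e=0$ on $H$. Thus every $c_{e,k}$ vanishes, contradicting $c\ne0$.

So $\lambda\ne0$, and dividing by $\lambda$ gives a solution of slope $1$. ∎

**Proof of the Theorem.** By Lemma 2, $f\mapsto T(f)$ maps classes of M-functions to arc trees. It is injective by Lemma 4, and surjective by Lemmas 5 and 3(b). By Lemma 1, arc trees are in bijection with classes of diagrams. ∎

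## 6. Two remarks

**The bijection is the original one.** Since $f$ is real, $z_v(H)$ misses $R$. So $X_v\cap H^*$ is the homeomorphic image of $H^*$ under $z_v$ or $\overline{z_v}$. These sets are the closed faces into which $f^{-1}(R)$ cuts $H^*$. By the proof of Lemma 2, faces $u$ and $v$ meet exactly over $I_{uv}$. The upper half of the net of $f$ is therefore the diagram glued from $T(f)$ in Lemma 1. Thus we have also proved the Realization Theorem of [SV]: every diagram is the diagram of the net of an M-function with the prescribed critical values.

**Small cases.** For $n=3$ an arc tree consists of two disjoint arcs on four points, which gives $2$ classes. For $n=4$ the star carries three disjoint arcs on six points, in $2$ ways. On the path, the middle arc must join two consecutive points, in $6$ ways, and the other four points can be paired in $3$ ways. The total is $2+18=20$. Both values agree with [SV].
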